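\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A global splitting theorem for logarithmic tangent bundles}
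\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the complement of a simple normal crossing divisor in a compact K\"ahler manifold. We prove that every splitting of the logarithmic tangent bundle into two involutive subbundles identifies the universal cover of $U$ with a product of two manifolds, minus an analytic set of codimension at least two. This set can be nonempty, but it is empty when $U$ is affine. Thus Beauville's splitting conjecture extends to affine manifolds as stated, and to all quasi-projective manifolds after a necessary correction. We deduce a global Weinstein splitting theorem for logarithmic Poisson structures.
\end{abstract}

\section{Introduction}

In 2000, Beauville~\cite{Bea} conjectured that a decomposition of the tangent bundle of a compact K\"ahler manifold, with involutive partial sums, always comes from a product decomposition of the universal cover. He proved this for surfaces and for K\"ahler--Einstein manifolds. Further cases were obtained when a summand has rank one~\cite{BPT}, is flat~\cite{PT,DPPT24}, or has a compact leaf with finite holonomy. The last case is due to Druel, Pereira, Pym and Touzet~\cite{DPPT}, who used it to globalize Weinstein's splitting theorem for Poisson manifolds. The conjecture for two summands was recently proved in a preprint of OpenAI~\cite{OAI}.

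All of these results concern compact manifolds. Yet many natural splittings, such as those of Hilbert modular varieties and semi-abelian varieties, live on open manifolds, and extend to the \emph{logarithmic} tangent bundle of a compactification. The literal analogue of the conjecture is false here: an abelian surface with one point removed is a counterexample (Example~\ref{ex:sharp}). We show that the removal of such small sets is the only thing that can go wrong.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected K\"ahler manifold, let $D\subset X$ be a simple normal crossing divisor, and put $U=X\setminus D$. Suppose that
\[
\cT_X(-\log D)=\cF\oplus\cG
\]
for involutive subbundles $\cF$ and $\cG$. Then there are simply connected complex manifolds $Y_1,Y_2$, a closed analytic set $S\subset Y_1\times Y_2$, and a meromorphic map $\Phi:Y_1\times Y_2\dashrightarrow X$ that restricts to a universal covering
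\[
(Y_1\times Y_2)\setminus S\longrightarrow U
\]
identifying $\cT_{Y_1}$ with $\cF$ and $\cT_{Y_2}$ with $\cG$. Every irreducible component of $S$ is a product $Z_1\times Z_2$ of proper analytic subsets $Z_i\subsetneq Y_i$.
\end{theorem}

There is no hypothesis on the ranks, on the leaves, or on the positivity of $D$ or $K_X+D$. In Section~\ref{sec:split} we show that $S$ can be nonempty with factors of any codimension, and that the K\"ahler and logarithmic hypotheses are both needed.

Our strategy builds on that of~\cite{OAI}, to which the case $D=\varnothing$ is due. From that paper we take the idea of continuing local product maps across real hypersurfaces whose complex tangent involves both factors. There, one bounds the areas of shrinking tangential discs, selects an annulus of small area, and thickens it to a Hartogs figure, to which Ivashkovich's theorem~\cite{Iva} applies. The area bound rests on the fact that the projection $P$ onto $\cF$ is bounded for a K\"ahler metric.

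This fact fails in the logarithmic setting. The projection is bounded for Hermitian metrics on $\cT_X(-\log D)$, but these need not be comparable to any K\"ahler metric (Example~\ref{ex:sharp}). Our substitute is an exhaustion function of $U$ adapted to $P$, which we construct in Section~\ref{sec:hodge} using Hodge theory and the automorphism groups of the strata of $D$. In Section~\ref{sec:estimate} we show that its averages and the areas of discs together satisfy a \emph{linear} system of differential inequalities. In Section~\ref{sec:cross} we use this to continue the local product maps. They now acquire genuine singularities, whose structure we determine.

In many cases the set $S$ disappears, and we obtain Beauville's conclusion in its original form.

\begin{corollary}\label{cor:affine}
Let $X$, $D$ and $U$ be as in Theorem~\ref{thm:main}. Suppose that $U$ has a plurisubharmonic exhaustion (for instance, that $U$ is affine), or that $D$ contains no rational curve. Then every decomposition $\cT_X(-\log D)=\bigoplus_{i=1}^m\cF_i$ with involutive partial sums is induced by a decomposition $\widetilde U\cong\prod_{i=1}^mY_i$ of the universal cover.
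\end{corollary}

We do not know whether nefness of $K_X+D$ also forces $S=\varnothing$. Combining Theorem~\ref{thm:main} with the subcalibrations of Frejlich--M\u{a}rcu\c{t}, as in~\cite{DPPT}, gives a splitting theorem for Poisson structures. The leaf in it need not be compact or algebraic, and its fundamental group is arbitrary.

\begin{corollary}\label{cor:poisson}
Let $X$, $D$ and $U$ be as in Theorem~\ref{thm:main}, and let $\pi\in H^0(X,\wedge^2\cT_X(-\log D))$ be a Poisson structure. Let $L\subset U$ be a symplectic leaf whose symplectic form is the restriction of a global logarithmic two-form. Then $\widetilde U$ is Poisson isomorphic to $(Y_1\times Y_2)\setminus S$, where $Y_1$ is a symplectic manifold of dimension $\dim L$, where $Y_2$ is a Poisson manifold whose bivector has a zero, and where $S$ is as in Theorem~\ref{thm:main}. If $U$ is affine, then $S=\varnothing$.
\end{corollary}

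\section{Hodge theory at the boundary}\label{sec:hodge}

Throughout the paper, we fix $X$ and $D=\sum D_i$ as above and write $\cT=\cT_X(-\log D)$. Blowing up a stratum of $D$ leaves $U$ unchanged and replaces $\cT$ by its pullback. We may therefore assume that all intersections $D_I=\bigcap_{i\in I}D_i$ are connected. We only consider index sets $I\neq\varnothing$ with $D_I\neq\varnothing$.

Let $\langle\,,\rangle$ and $|\cdot|$ denote a K\"ahler metric on $X$, and let $|\cdot|_g$ be a Hermitian norm on $\cT$. Sesquilinear forms are linear in the first variable. For a $(1,0)$-form $\beta=\sum\beta_a\,dz_a$ and a function $\varphi$, put
\[
\cD\beta(v,w)=\sum\frac{\partial\beta_a}{\partial\bar z_b}\,v_a\bar w_b,\qquad \cL\varphi=\cD\partial\varphi .
\]
Let $\rho_i=-\log\|s_i\|^2\ge1$, where $s_i$ is the canonical section of $\cO(D_i)$ with some Hermitian metric. Then $\partial\rho_i$ is a smooth section of $\cT^\vee$, the Levi form $\cL\rho_i$ is smooth on $X$, and
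\begin{equation}\label{eq:g}
|v|_g\asymp|v|+\textstyle\sum_i|\partial\rho_i(v)|.
\end{equation}
The aim of this section is to prove the following result, in which no integrability is involved.

\begin{theorem}\label{thm:exhaustion}
Let $P$ be a holomorphic endomorphism of $\cT$. There are a smooth function $\Psi\ge1+\sum\rho_i$ on $U$, a smooth section $\beta$ of $\cT^\vee$ on $X$, and a constant $C$, such that for all tangent vectors $v$ of $U$,
\begin{align}
|v|_\Psi^2:=\cL\Psi(v,v)+C|v|^2&\ge|v|^2,\label{eq:a}\\
|\langle Pv,v\rangle-\cD\beta(v,v)|&\le C|v|_\Psi^2,\label{eq:b}\\
|\partial\Psi(v)|+|\partial\Psi(Pv)|&\le C\big(\Psi^{1/2}|v|_\Psi+|v|_g\big).\label{eq:c}
\end{align}
\end{theorem}

\subsection{Forms and vector fields on the strata}

Consider the finite-dimensional spaces
\[
\fa_I=H^0(D_I,\cT|_{D_I}),\qquad \sH_I=H^0(D_I,\cT^\vee|_{D_I}).
\]
The endomorphism $P$ acts on both. They pair to constants, so each element of $\fa_I$ defines an element of $\sH_J^*$ for every $J\supset I$. For $i\in I$, let $e_i\in\fa_I$ be the canonical section given locally by $-z_i\partial_{z_i}$, where $D_i=\{z_i=0\}$. Thus $\partial\rho_j(e_i)=\delta_{ij}$.

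Each $\xi\in\fa_I$ induces a holomorphic vector field on $D_I$, tangent to the smaller strata. The $(1,0)$-form $\langle\cdot,\xi\rangle$ on $D_I$ is $\partial$-closed, so Hodge theory gives
\begin{equation}\label{eq:gamma}
\langle\cdot,\xi\rangle=\gamma_\xi+\partial\nu_\xi,
\end{equation}
with $\gamma_\xi$ a holomorphic one-form and $\nu_\xi$ a smooth function. The formation of $\gamma_\xi$ commutes with restriction to smaller strata.

\begin{lemma}\label{lem:kappa}
Every $\vartheta\in\sH_I$ can be written as $\gamma+\partial h$. Here $\gamma$ is a holomorphic one-form on $D_I$, and $h=\sum a_j\rho_j+\psi$ with $a_j\in\CC$ and $\psi\in C^\infty(X,\CC)$, and $\cL h$ vanishes on $\cT_{D_I}$. The formula $\kappa\vartheta=\partial\bar h$ defines an antilinear endomorphism of $\sH_I$ that commutes with restriction to smaller strata.
\end{lemma}

\begin{proof}
If $D_j$ meets $D_I$, let $a_j$ be the constant $\vartheta(e_j)$ on $D_{I\cup\{j\}}$; otherwise put $a_j=0$. Then $\vartheta-\sum a_j\partial\rho_j$ is an ordinary smooth $(1,0)$-form on $D_I$, and its $\bar\partial$-derivative is $d$-closed. By the $\partial\bar\partial$-lemma it equals $\gamma+\partial\psi$, and we extend $\psi$ to $X$. The section $\partial h$ is holomorphic along $D_I$ exactly when $\cL h$ vanishes on $\cT_{D_I}$, and this condition is stable under conjugation. Finally, if $\gamma+\partial h=0$, then the residues vanish and $h$ is constant on $D_I$. Hence $\kappa$ is well defined, and it visibly commutes with restriction.
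\end{proof}

\begin{lemma}\label{lem:ann}
For $I\subset J$, the annihilator of $\fa_I$ in $\sH_J$ is stable under $\kappa$.
\end{lemma}

\begin{proof}
Let $M\to D_I$ be the fibre product of the bundles $\PP(\cO\oplus\cO(D_i))|_{D_I}$ for $i\in I$. Its boundary consists of the zero and infinity divisors and the preimages of the divisors $D_j\cap D_I$ for $j\notin I$. We embed $D_I$ in $M$ as the zero section. The logarithmic tangent bundle of $M$ is the pullback of $\cT|_{D_I}$. Hence $\fa_I$ is the Lie algebra of the identity component $G$ of the group of automorphisms of $M$ that preserve the boundary.

We use the structure theory of Fujiki and Lieberman~\cite{Fuj,Lie}. The group $G$ has a connected normal linear algebraic subgroup $G_0$, acting meromorphically, with $G/G_0$ compact. Each element of its Lie algebra $\mathfrak g_0$ has a zero on every invariant compact submanifold, and the isotropy representations of $G_0$ are algebraic. Write $\mathfrak g_0=\mathfrak k+\sqrt{-1}\,\mathfrak k+\mathfrak u$, where $\mathfrak k$ belongs to a maximal compact subgroup and $\mathfrak u$ to the unipotent radical.

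Suppose that $\gamma+\partial h\in\sH_J$ annihilates $\fa_I$. For $i\in I$, regard $\rho_i$ as the function $-\log\|\cdot\|^2$ on the total space of $\cO(D_i)|_{D_I}$. For $\phi\in G$, the difference $\phi^*h-h$ is then a smooth function on $D_I$. It is pluriharmonic on $D_J$, so it is a constant $\chi(\phi)$ there. The map $\chi:G\to\CC$ is a continuous homomorphism, with differential
\[
d\chi(\xi)=\partial h(\xi)+\overline{\partial\bar h(\xi)}.
\]

Every $\xi\in\mathfrak g_0$ has a zero $z\in D_J$. Therefore $\gamma(\xi)=0$, and so $\partial h(\xi)=0$. If $\xi\in\mathfrak k$, then $d\chi(\xi)=0$ by compactness, so $\partial\bar h(\xi)=0$. If $\xi\in\mathfrak u$, write its value in the fibre $\cT_z$ as $\sum c_je_j$, summing over the $j$ with $z\in D_j$. The numbers $-c_j$ are eigenvalues of the linear part of $\xi$ at $z$, which is nilpotent. They vanish, and again $\partial\bar h(\xi)=0$.

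Thus $\chi$ is trivial on $G_0$, and hence on $G$, since $G/G_0$ is compact. The antilinear part of $d\chi$ vanishes, which says that $\partial\bar h$ annihilates $\fa_I$.
\end{proof}

\subsection{A quadratic form on the boundary}

The forms $\gamma_{Pe_i}$ obstruct the cancellation of the poles of $\langle P\cdot,\cdot\rangle$ by a term $\cD\beta$. They are nonzero, for example, for general linear splittings of $E\times\CC^*$ with $E$ an elliptic curve. The next lemma allows us to enlarge the metric in the directions that they detect.

\begin{lemma}\label{lem:q}
There are real numbers $q_{ij}=q_{ji}$, vanishing when $D_i\cap D_j=\varnothing$, and real functions $\psi_j\in C^\infty(X)$, such that $H_j=\sum_iq_{ij}\rho_i+\psi_j$ has the following properties.
\begin{enumerate}
\item The form $\cL H_j$ vanishes on $\cT_{D_j}$.
\item For every $I$, the matrix $(q_{ij})_{i,j\in I}$ is positive semidefinite.
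\item Let $K_I\subset\CC^I$ be its kernel, let $c\in K_I$, and put $\xi=\sum c_ie_i$. Along $D_I$ we have
\[
\sum_{j\in I}c_j\,\partial H_j=0,\qquad \gamma_{P\xi}=0,\qquad \partial H_j(\xi)=\partial H_j(P\xi)=0\quad(j\in I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $\kappa$ act on $\sH_I^*$ by duality, so that $(\kappa y)(\vartheta)=\overline{y(\kappa\vartheta)}$. Both operators commute with the maps $\sH_J^*\to\sH_I^*$. Both preserve the image of $\fa_I$ in $\sH_J^*$; for $\kappa$ this is Lemma~\ref{lem:ann}. Note also that $\kappa e_i=e_i$.

Call a family of positive semidefinite Hermitian forms $b_I$ on the spaces $\sH_I^*$ \defn{coherent} if, for all $I\subset J$ and $\xi\in\fa_I$, the element $b_I(\cdot,\xi)\in\sH_I$ restricts to $b_J(\cdot,\xi)\in\sH_J$. By the preceding paragraph, coherence is preserved by sums and by the operations
\[
b^P(y,y')=b(Py,Py'),\qquad b^\kappa(y,y')=b(\kappa y',\kappa y).
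\]

Let $(\gamma_k)$ be a basis of $H^0(D_I,\Omega^1_{D_I})$ that is orthonormal for the $L^2$ product divided by the volume of $D_I$. Put $b^0_I(y,y')=\sum y(\gamma_k)\overline{y'(\gamma_k)}$. Orthogonal projection in \eqref{eq:gamma} gives $b^0_I(\cdot,\xi)=\gamma_\xi$, so $b^0$ is coherent.

Let $b$ be the sum of the transforms of $b^0$ by all words of length at most $N$ in the two operations. The null spaces $N_I$ of $b_I$ decrease with $N$. We take $N$ so large that they have stabilized. They are then invariant under $P$ and $\kappa$, and they lie in the null spaces of $b^0$.

Put $q=b^\kappa+(b^\kappa)^\kappa$ and $q_{ij}=q_{\{i,j\}}(e_i,e_j)$. The family $q$ is coherent, and its null spaces contain the $N_I$. On the span of the $e_i$ its matrix is twice the real part of that of $b$. This proves (2), and shows that $c\in K_I$ implies $\xi\in N_I$.

Write $b_{\{j\}}(\cdot,e_j)=\vartheta=\gamma+\partial h$ as in Lemma~\ref{lem:kappa}. Then
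\[
q_{\{j\}}(\cdot,e_j)=\kappa\vartheta+\kappa^2\vartheta=\partial(h+\bar h).
\]
We take $H_j=h+\bar h$. It has the stated form and satisfies (1). By coherence, $\partial H_j=q_I(\cdot,e_j)$ along $D_I$. Now (3) follows, since $K_I$ is stable under conjugation and $\xi,P\xi\in N_I$.
\end{proof}

\subsection{The exhaustion}

\begin{proof}[Proof of Theorem~\ref{thm:exhaustion}]
Extend the functions $\nu_{Pe_i}$ of \eqref{eq:gamma} smoothly from $D_i$ to $X$. For large constants $C_1\ll C_2$, put
\begin{gather*}
\beta=\sum_i\overline{\nu_{Pe_i}}\;\partial\rho_i,\qquad Q=\sum_{i,j}q_{ij}\rho_i\rho_j+2\sum_j\psi_j\rho_j,\\
\Psi=Q+C_1\sum_j\big(\rho_j+e^{-\rho_j/2}\big)+C_2.
\end{gather*}
By compactness it suffices to prove the estimates near each point of $X$, and only points of $D$ need attention. Choose coordinates centred at such a point, with $D=\{z_1\cdots z_k=0\}$ and $D_i=\{z_i=0\}$. Write $v=-\sum_{i\le k}v_iz_i\partial_{z_i}+\sum_{l>k}v_l\partial_{z_l}$, and set
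\[
q(v)=\sum_{i,j\le k}q_{ij}v_i\bar v_j,\qquad n(v)=\sum_{i\le k}|z_i||v_i|^2+\sum_{l>k}|v_l|^2 .
\]
With $\rho=(\rho_1,\dots,\rho_k)$ we have $Q=q(\rho)+O(\sum\rho_j)$. Hence we may assume that $\Psi\ge1+q(\rho)+\sum\rho_j$.

\emph{A comparison estimate.} Fix a point $z$ and renumber so that $|z_1|\le\dots\le|z_k|$. Let $z^m$ be obtained from $z$ by setting the first $m$ coordinates to zero. Let $d_m(v)$ be the Euclidean distance from $(v_1,v_2,\dots)$ to $K_{\{1,\dots,m\}}$, where $K_\varnothing=0$. Semidefiniteness gives $d_m(v)^2\le C(q(v)+\sum_{l>m}|v_l|^2)$. Therefore
\begin{equation}\label{eq:dm}
|z_{m+1}|\,d_m^2\le C(|z_k|\,q+n)\quad(m<k),\qquad d_k^2\le C(q+n).
\end{equation}

Call a smooth sesquilinear form $\eta$ on $\cT$ \defn{tame} if, along each $D_I$, the vectors $\sum c_ie_i$ with $c\in K_I$ lie in both of its kernels. For such a form, $\eta_{z^m}-\eta_{z^{m+1}}$ has size $O(|z_{m+1}|)$ and has $K_{\{1,\dots,m\}}$ in both kernels. Summing over $m$ and using \eqref{eq:dm}, we obtain
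\begin{equation}\label{eq:tame}
|\eta_z(v,v)-\eta_{z^k}(v,v)|\le C(|z_k|\,q+n),\qquad |\eta_z(v,v)|\le C(q+n).
\end{equation}

\emph{Proof of \eqref{eq:a}.} We have
\begin{equation}\label{eq:dQ}
\partial Q=2\sum\rho_j\,\partial H_j+2\sum\psi_j\,\partial\rho_j .
\end{equation}
Hence $\cL Q=\eta+2\sum\rho_j\cL H_j$, where $\eta$ is a smooth Hermitian form on $\cT$ with $\eta(\cdot,e_j)=2\partial H_j$ along $D_j$. By Lemma~\ref{lem:q}, the form $\eta$ is tame, and $\eta_{z^k}(v,v)=2q+O(\sqrt{qn}+n)$. On a small neighbourhood, \eqref{eq:tame} therefore gives $\eta\ge q-Cn$.

Since $\cL H_j$ is smooth on $X$ and vanishes on $\cT_{D_j}$, for $j\le k$ we have
\[
\rho_j|\cL H_j(v,v)|\le C\rho_j\big(|z_j||v|^2+|z_jv_j||v|\big)\le Cn(v).
\]
The other $\rho_j$ are bounded. Finally, $\cL e^{-\rho_j/2}(v,v)\ge c|z_j||v_j|^2-C|v|^2$ for $j\le k$, with $c>0$. Taking $C_1$ large, and then the constant in \eqref{eq:a} large, we get
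\begin{equation}\label{eq:lower}
|v|_\Psi^2\ge q(v)+n(v)+|v|^2.
\end{equation}

\emph{Proof of \eqref{eq:b}.} The form $\eta'=\langle P\cdot,\cdot\rangle-\cD\beta$ is smooth on $\cT$. Along $D_i$ it satisfies $\eta'(\cdot,e_i)=0$ and, by \eqref{eq:gamma}, $\eta'(e_i,w)=\overline{\gamma_{Pe_i}(w)}$. It is tame by Lemma~\ref{lem:q}(3), so \eqref{eq:tame} and \eqref{eq:lower} apply.

\emph{Proof of \eqref{eq:c}.} Let $R$ be $P$ or the identity, and put $\Lambda(c,v)=\sum_{j\le k}c_j\,\partial H_j(Rv)$. By \eqref{eq:dQ}, $\partial\Psi(Rv)=2\Lambda_z(\rho,v)+O(|v|_g)$. Along $D_I$, and for $c\in\CC^I$, the number $\Lambda(c,v)$ vanishes if either $c$ or $v$ lies in $K_I$. Splitting the vector $\rho=\rho(z)$ into its first $m$ entries and the rest, we find
\[
|(\Lambda_{z^m}-\Lambda_{z^{m+1}})(\rho,v)|\le C|z_{m+1}|\Big(q(\rho)^{1/2}d_m(v)+|v|_g\sum_{m<j\le k}\rho_j\Big).
\]
Likewise $|\Lambda_{z^k}(\rho,v)|\le Cq(\rho)^{1/2}d_k(v)$. The products $|z_{m+1}|\rho_j$ with $j>m$ are bounded. Summing over $m$ and using \eqref{eq:dm} and \eqref{eq:lower} gives \eqref{eq:c}.
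\end{proof}

\section{An a priori estimate}\label{sec:estimate}

In this section we fix a holomorphic endomorphism $R$ of $\cT$, and study holomorphic maps $f(u,w)$ from open subsets of $\CC^2$ to $U$ that satisfy
\begin{equation}\label{eq:pde}
f_u=Rf_w .
\end{equation}
For some $\tau_1>0$, let $\Pi$ be the convex set
\[
\Pi=\{(-\tau+\sqrt{-1}\,\sigma,\,w):\ 0<\tau\le\tau_1,\ |\sigma|\le\tau,\ |w|^2\le\tau\}.
\]

\begin{proposition}\label{prop:annulus}
Let $f$ be a solution of \eqref{eq:pde}, defined on a neighbourhood of $\Pi$ minus a discrete set. There is a constant $C$ with the following property. For every small $\eps>0$ there are $u_0$ and $\lambda$, with $|u_0|\le3\eps$ and $\eps^{7/8}\le\lambda\le\eps^{3/4}$, such that the disc $\{u_0\}\times\{|w|\le8\lambda\}$ lies in $\Pi$ and in the domain of $f$, and
\[
|f_w(u_0,w)|_g\le C/\lambda\qquad\text{for }3\lambda\le|w|\le6\lambda .
\]
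\end{proposition}

\begin{proof}
Let $\Psi$ and $\beta$ be given by Theorem~\ref{thm:exhaustion} for $R$. For a disc $\Delta_r$ of radius $r$ and centre $w_0$ in a slice $u=\mathrm{const}$, put
\[
A(r)=\int_{\Delta_r}|f_w|^2,\qquad B(r)=r^{-2}\int_{\Delta_r}\Psi\circ f,\qquad M=A+B\ge1 .
\]

\emph{Step 1: differential inequalities.} We claim that
\begin{equation}\label{eq:elliptic}
\int_{\Delta_{2r}}|f_w|_\Psi^2\le CM(4r),\qquad r^{-1}\int_{\Delta_{2r}}|f_w|_g\le CM(4r).
\end{equation}
The first inequality follows by integrating the definition \eqref{eq:a} by parts against a cutoff function. For the second, use \eqref{eq:g}, the Cauchy--Schwarz inequality, and the elementary estimate
\[
\|\nabla\varphi\|_{L^1(\Delta_{2r})}\le C\big(r\|\varphi_{w\bar w}\|_{L^1(\Delta_{4r})}+r^{-1}\|\varphi\|_{L^1(\Delta_{4r})}\big).
\]
We apply it to $\varphi=\rho_i\circ f$, which satisfies $0\le\varphi\le\Psi\circ f$ and $|\varphi_{w\bar w}|\le C|f_w|^2$.

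Let $\chi\ge0$ be a radial nonincreasing smooth function, equal to one on the unit disc and supported in the disc of radius two. Put $\chi_r(w)=\chi((w-w_0)/r)$ and
\[
\cA=\int\chi_r|f_w|^2,\qquad \cB=r^{-2}\int\chi_r\,\Psi\circ f .
\]
The K\"ahler condition gives $\partial_u|f_w|^2=\partial_w\langle f_u,f_w\rangle$. By \eqref{eq:pde} and \eqref{eq:b},
\[
\langle f_u,f_w\rangle=\partial_{\bar w}\big(\beta(f_w)\big)+O(|f_w|_\Psi^2).
\]
Integrating by parts and using \eqref{eq:elliptic} bounds $\partial_u\cA$. Similarly, \eqref{eq:c}, Cauchy--Schwarz and \eqref{eq:elliptic} bound $\partial_u\cB$. The result is
\begin{equation}\label{eq:du}
|\partial_u\cA|+|\partial_u\cB|\le Cr^{-1}M(4r).
\end{equation}
We also have
\begin{equation}\label{eq:dr}
\partial_r\cA\ge0,\qquad \partial_r\cB\ge-Cr^{-1}A(2r).
\end{equation}
Indeed, $\cB$ is a weighted average of circular means of $\Psi\circ f$, and $(\Psi\circ f)_{w\bar w}\ge-C|f_w|^2$. The constants so far do not depend on $f$.

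\emph{Step 2: an area bound.} Fix a small $\tau_0>0$ such that $f$ is defined on the whole disc $\{-\tau_0\}\times\{|w|^2\le\tau_0\}$. Given a small $\eps$, choose $|\sigma|\le\eps$ such that the hyperplane $\operatorname{Im}u=\sigma$ misses the exceptional discrete set. We work in this hyperplane, on the region
\[
\eps<\tau\le\tau_0,\qquad \ell:=\sqrt{\tau-\eps}-|w_0|>0,
\]
and evaluate $\cA$ and $\cB$ at the radius $r=\ell/10$. The map $f$ is smooth on the closure of this region. Hence the numbers
\[
a=\sup\ell^{1/2}\cA,\qquad b=\sup\ell^{1/2}\cB
\]
are finite. Covering $\Delta_{4r}$ by a bounded number of the discs just considered, we get $A(4r)\le Ca\,\ell^{-1/2}$ and $B(4r)\le Cb\,\ell^{-1/2}$.

Now fix $w_0$ and use $\ell$ as a parameter in place of $\tau$. Since $d\tau/d\ell=2\sqrt{\tau-\eps}$, the inequalities \eqref{eq:du} and \eqref{eq:dr} give
\begin{align}
\frac{d\cA}{d\ell}&\ge-C\sqrt{\tau-\eps}\,(a+b)\,\ell^{-3/2},\label{eq:ode}\\
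\frac{d\cB}{d\ell}&\ge-C\big(a+\sqrt{\tau-\eps}\,(a+b)\big)\,\ell^{-3/2}.\notag
\end{align}
On the slice $\tau=\tau_0$, the quantities $\cA$ and $\cB$ are bounded by a constant $C_0$ independent of $\eps$. Integrating up to this slice gives
\[
a\le C_0+C\sqrt{\tau_0}\,(a+b),\qquad b\le C_0+Ca+C\sqrt{\tau_0}\,(a+b).
\]
Here $C$ does not depend on $\tau_0$. If $\tau_0$ was chosen small enough, it follows that $a+b$ is bounded independently of $\eps$.

For $w_0=0$ we have $\ell=\sqrt{\tau-\eps}$, and \eqref{eq:ode} becomes $d\cA/d\ell\ge-C\ell^{-1/2}$. This is integrable, so $\cA$ itself is bounded. Thus on the slice $u_0=-2\eps+\sqrt{-1}\,\sigma$, with $w_0=0$ and $r=\sqrt\eps/10$,
\begin{equation}\label{eq:AB}
A(r)\le C,\qquad B(r)\le Cr^{-1/2}.
\end{equation}

\emph{Step 3: the annulus.} As $\eps\to0$, there are more and more disjoint annuli $\lambda<|w|<8\lambda$ with $\eps^{7/8}\le\lambda\le\eps^{3/4}$, and they lie in $\Delta_{r/2}$. By \eqref{eq:AB} we can choose one whose area tends to zero. The mean value inequality for holomorphic curves of small area in the compact manifold $X$ \cite[Lemma~4.3.1]{MS} then gives $|f_w|\le1/\lambda$ for $2\lambda\le|w|\le7\lambda$.

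By \eqref{eq:g}, it remains to bound the gradient of $\varphi=\rho_i\circ f$. On $\Delta_r$ write $\varphi=p+h$, where $p$ is the potential of the Laplacian of $\varphi$ on $\Delta_r$ for the kernel $\frac1{2\pi}\log(|w-w'|/r)$, and $h$ is harmonic. This Laplacian has bounded $L^1$ norm, and it is $O(\lambda^{-2})$ for $2\lambda\le|w|\le7\lambda$. Hence $|\nabla p|\le C/\lambda$ for $3\lambda\le|w|\le6\lambda$. By \eqref{eq:AB}, the mean of $|h|$ over $\Delta_r$ is $O(r^{-1/2})$. So on $\Delta_{r/2}$ we have $|\nabla h|\le Cr^{-3/2}\le C\eps^{-3/4}\le C/\lambda$.
\end{proof}

\section{Meromorphic crossings}\label{sec:cross}

From now on $\cT=\cF\oplus\cG$ is as in Theorem~\ref{thm:main}, and $P$ is the projection onto $\cF$. By the Frobenius theorem, $U$ is covered by \defn{product charts} $V_1\times V_2$, where the $V_i$ are balls with tangent bundles $\cF$ and $\cG$. The following is a meromorphic version of the ``boxes'' of~\cite{OAI}.

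\begin{definition}
Let $W$ be a connected open subset of a product $M_1\times M_2$ of complex manifolds. A \defn{crossing} is a meromorphic map $\Phi:W\dashrightarrow X$, with image not contained in $D$, whose differential generically sends $\cT_{M_1}$ to $\cF$ and $\cT_{M_2}$ to $\cG$. It is \defn{regular} at a point if it is holomorphic there, with value in $U$. The other points form a proper analytic subset $S(\Phi)\subset W$.
\end{definition}

Near a regular point, a crossing has the form $(\Phi_1(x),\Phi_2(y))$ in a product chart. It is therefore determined by its restrictions to the two axes through that point.

\subsection{The singular set}

\begin{lemma}\label{lem:curves}
Let $c_i:\Delta\to M_i$ be holomorphic discs with $c_1(\Delta)\times c_2(\Delta)\subset W$. If $(c_1(t),c_2(t))\in S(\Phi)$ for all $t$, then $(c_1(s),c_2(t))\in S(\Phi)$ for all $s$ and $t$.
\end{lemma}

\begin{proof}
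Suppose not. Then $f(s,t)=\Phi(c_1(s),c_2(t))$ is meromorphic. Localizing at a general point of the diagonal, which we take to be $(0,0)$, we may assume that $f$ is holomorphic and that the preimage of $S(\Phi)$ is exactly the diagonal.

A local equation of $D_i$ pulls back to $(s-t)^{m_i}$ times a unit. Hence $|f_s+f_t|_g$ is bounded. So is $|f_s|_g$, because $f_s=P(f_s+f_t)$. This forces all $m_i$ to vanish, and we may assume that $f$ takes values in a product chart.

Fix a small $\delta>0$, and put $x_0=c_1(\delta)$ and $y_0=c_2(-\delta)$. The crossing $\Phi$ is regular along $c_1([0,\delta])\times\{y_0\}$ and along $\{x_0\}\times c_2([-\delta,0])$. Hence the map
\[
(x,y)\mapsto\big(\pr_1\Phi(x,y_0),\ \pr_2\Phi(x_0,y)\big)
\]
is holomorphic, with values in the chart, on a connected neighbourhood of $c_1([0,\delta])\times c_2([-\delta,0])$. It agrees with $\Phi$ near $(x_0,y_0)$, and hence on that whole neighbourhood. So $\Phi$ is regular at $(c_1(0),c_2(0))$, a contradiction.
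\end{proof}

\begin{corollary}\label{cor:product}
If $W=M_1\times M_2$, then every irreducible component of $S(\Phi)$ is a product $Z_1\times Z_2$ of analytic sets. If $\Phi$ is regular along the two axes through some point, then $Z_i\ne M_i$. In that case both projections of $S(\Phi)$ have measure zero.
\end{corollary}

\begin{proof}
Near a general point of a component $Z$, the set $S(\Phi)$ is smooth, and it projects submersively onto local submanifolds $Z_i'\subset M_i$. Any two nearby points of $Z$ lie on a small disc in $Z$. So Lemma~\ref{lem:curves} shows that $Z=Z_1'\times Z_2'$ locally. Let $Z_1$ be a component of the analytic set $\{x:\{x\}\times Z_2'\subset Z\}$ containing $Z_1'$. Let $Z_2$ be a component of $\{y:Z_1\times\{y\}\subset Z\}$ containing $Z_2'$. Then $Z_1\times Z_2\subset Z$, and equality follows by dimension. The other claims are immediate.
\end{proof}

\subsection{Extension of crossings}

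\begin{theorem}\label{thm:extend}
Let $(M_1,o_1)$ and $(M_2,o_2)$ be pointed simply connected complex manifolds. Let $\phi_i:M_i\to U$ be holomorphic maps, tangent to $\cF$ and $\cG$ respectively, with $\phi_1(o_1)=\phi_2(o_2)$. Then there is a unique crossing on $M_1\times M_2$ that is regular along the axes $M_1\times\{o_2\}$ and $\{o_1\}\times M_2$, and restricts to $\phi_1$ and $\phi_2$ on them.
\end{theorem}

We will use Ivashkovich's theorem~\cite{Iva}: a meromorphic map from a domain in a Stein manifold to a compact K\"ahler manifold extends meromorphically to the envelope of holomorphy.

\begin{proof}[Proof when $M_1$ and $M_2$ are balls]
Since balls are homogeneous, we may assume that $o_i=0$. A product chart defines the crossing $\Phi$ near the origin. By holonomy, it continues as a regular crossing to a neighbourhood of the two axes.

Call an open set \emph{balanced} if it is stable under $(x,y)\mapsto(sx,ty)$ for $|s|,|t|\le1$. Intersections of balanced sets are connected. So there is a largest balanced open set $W\subset M_1\times M_2$ to which $\Phi$ extends as a crossing. It contains the axes, and $\Phi$ is regular along them.

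Suppose that $(x_0,y_0)\notin W$. Identify $(s,t)\in\CC^2$ with $(sx_0,ty_0)$, and complete $s,t$ to linear coordinates $(s,t,\zeta)$ in which this plane is $\zeta=0$. The set $S(\Phi)$ meets the plane in a discrete subset of $W$. Indeed, a horizontal or vertical curve in $S(\Phi)$ would meet an axis, and any other curve is excluded by Lemma~\ref{lem:curves}.

Choose $T>1$ with $(Tx_0,Ty_0)\in M_1\times M_2$. On the bidisc $|s|,|t|<T$, consider
\[
\varphi(s,t)=\frac{|st|}{(T^2-|s|^2)(T^2-|t|^2)} .
\]
This function is proper on the complement of $W$, so it attains a minimum $c>0$ there, at a point $(s_*,t_*)$. Let $K=\{|s|\le|s_*|,\,|t|\le|t_*|\}$. Apart from its distinguished boundary torus, $K$ lies in $\{\varphi<c\}\subset W$. We will extend $\Phi$ across each point $p$ of this torus.

Both partial derivatives of $\varphi$ are nonzero at $p$. So the complex tangent line of $\{\varphi=c\}$ at $p$ is neither horizontal nor vertical. Choose affine coordinates $(u,w)$ on the plane, centred at $p$, such that the real tangent space is $\operatorname{Re}u=0$ and $\operatorname{Re}u$ increases outwards. After rescaling $w$, we have $\Pi\subset\{\varphi<c\}$ for small $\tau_1$. Write $\partial_u=a_1\partial_s+a_2\partial_t$ and $\partial_w=b_1\partial_s+b_2\partial_t$. Then $b_1b_2\ne0$, and
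\[
\Phi_u=R\,\Phi_w,\qquad R=\frac{a_1}{b_1}P+\frac{a_2}{b_2}(1-P).
\]
Let $u_0$ and $\lambda$ be given by Proposition~\ref{prop:annulus}. For $\zeta$ in a small polydisc $E$, the crossing is regular and satisfies $|\Phi_w|_g\le2C/\lambda$ on the set $u=u_0$, $3\lambda\le|w|\le6\lambda$.

Around every point of $U$, logarithmic coordinates $(\log z_1,\dots,\log z_k,z_{k+1},\dots)$ give a local biholomorphism from a Euclidean ball of fixed radius into $U$. In these coordinates $g$ is uniformly equivalent to the Euclidean metric, and $R$ is a uniformly bounded holomorphic matrix. Equation \eqref{eq:pde} is invariant under rescaling $u-u_0$ and $w$ by $\lambda$. Hence the Cauchy--Kovalevskaya theorem, with parameter $\zeta$, solves it with initial data $\Phi(u_0,\cdot,\zeta)$ on the shell
\[
\{|u-u_0|<\delta\lambda,\ 4\lambda<|w|<5\lambda\}\times E,
\]
where $\delta>0$ is independent of $\eps$. By uniqueness, the local solutions glue, and they agree with $\Phi$ near $u=u_0$.

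The crossing $\Phi$ is also meromorphic near $\{u_0\}\times\{|w|\le5\lambda\}\times\{0\}$. After shrinking $E$, we therefore have a meromorphic map on a Hartogs figure. By Ivashkovich's theorem it extends to
\[
\{|u-u_0|<\delta\lambda,\ |w|<5\lambda\}\times E .
\]
This polydisc contains $p$ when $\eps$ is small, since $|u_0|\le3\eps<\delta\eps^{7/8}$. The segment from $(u_0,0)$ to $p$ lies in $\Pi$, except for its endpoint. So the extension has the same germ as $\Phi$ at the points of this segment, and hence at all points of $\{\varphi<c\}$ near $p$.

We have obtained a continuous family of germs of meromorphic maps along the compact set $K$. It defines a crossing on a neighbourhood of $K$, which we may take to be balanced. This contradicts $(s_*,t_*)\notin W$.
\end{proof}

\begin{proof}[Proof in general]
Suppose that the theorem holds for $(O,M_2)$ whenever $O$ is a ball. We show that it holds for $(M_1,M_2)$. Applying this twice, with the factors exchanged the second time, completes the proof.

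For a connected open set $O\subset M_1$, let $\mathcal C(O)$ be the set of crossings on $O\times M_2$ with two properties: they are regular and equal to $\phi_1$ along $O\times\{o_2\}$, and they are regular along $\{x\}\times M_2$ for some $x$. By Corollary~\ref{cor:product}, the second property then holds for almost every $x$. So $\mathcal C$ is a sheaf.

If $O$ is a coordinate ball and $O'\subset O$ is nonempty and connected, then $\mathcal C(O)\to\mathcal C(O')$ is bijective. Indeed, to extend $\Phi\in\mathcal C(O')$, apply the hypothesis to $\phi_1|_O$ and $\Phi(x,\cdot)$ for a suitable $x\in O'$. Thus $\mathcal C$ is locally constant, and hence constant. Its germ at $o_1$ determined by $\phi_2$ extends to the required crossing.
\end{proof}

\section{Global splitting}\label{sec:split}

For $o\in U$, let $(Y_1^o,o_1)$ and $(Y_2^o,o_2)$ be the universal covers of the leaves of $\cF$ and $\cG$ through $o$. Theorem~\ref{thm:extend} gives a crossing $\Phi^o$ on $Y_1^o\times Y_2^o$, whose singular set we denote by $S^o$. The base point must be chosen with care, because some leaves are punctured by the set $S$ of Theorem~\ref{thm:main}.

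\begin{definition}
A leaf of $\cF$ in $U$ is \defn{special} if it meets the image of $\pr_2(S^o)$ under $Y_2^o\to U$, for some $o\in U$. Special leaves of $\cG$ are defined symmetrically.
\end{definition}

\begin{lemma}\label{lem:null}
The union of the special leaves has measure zero.
\end{lemma}

\begin{proof}
For a fixed $o$, the set $\pr_2(S^o)$ has measure zero in a transversal to $\cF$, by Corollary~\ref{cor:product}. So the leaves through it form a null set. It suffices to show that every special leaf arises from a point of a fixed countable dense subset of $U$.

Let $(x,y)\in S^o$. Choose relatively compact simply connected open sets $M_i\subset Y_i^o$, with $o_1,x\in M_1$ and $o_2,y\in M_2$. For $(x',y')$ near $(o_1,o_2)$, the crossing $\Phi^o$ is regular along $M_1\times\{y'\}$ and $\{x'\}\times M_2$. Choose $(x',y')$ so that $o'=\Phi^o(x',y')$ lies in the dense subset. The restrictions of $\Phi^o$ to these two axes lift to maps $\alpha_i:M_i\to Y_i^{o'}$. By uniqueness, $\Phi^o=\Phi^{o'}\circ(\alpha_1\times\alpha_2)$. Hence $\alpha_2(y)\in\pr_2(S^{o'})$. Its image in $U$ is $\Phi^o(x',y)$, which lies on the same leaf of $\cF$ as $\Phi^o(o_1,y)$.
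\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a point $o$ that lies on no special leaf, and drop it from the notation. By Corollary~\ref{cor:product}, the set $S$ has the stated form. It has codimension at least two, so its complement is simply connected. It remains to prove that $\Phi$ is a covering map on this complement.

Let $y\in Y_2\setminus\pr_2(S)$, and let $o'$ be its image in $U$. We claim that $\Phi(\cdot,y)$ is a universal covering of the leaf of $\cF$ through $o'$. This map lifts to $\alpha:Y_1\to Y_1^{o'}$. Identify $Y_2^{o'}$ with $Y_2$, based at $y$. Since the leaf of $\cF$ through $o$ is not special, $\Phi^{o'}$ is regular along $Y_1^{o'}\times\{o_2\}$. So $\Phi^{o'}(\cdot,o_2)$ lifts to $\alpha':Y_1^{o'}\to Y_1$. Near the base points, $\alpha$ is the holonomy of $\cG$ along a path from $o_2$ to $y$, and $\alpha'$ is the holonomy along the reverse path. By the identity theorem they are mutually inverse, which proves the claim. The same holds for $\Phi(x,\cdot)$ when $x\notin\pr_1(S)$.

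Let $V=V_1\times V_2$ be a product chart, and let $z\notin S$ be a point with $\Phi(z)\in V$. On a small connected product neighbourhood $O_1\times O_2$ of $z$ we have $\Phi=(\Phi_1,\Phi_2)$. Choose $y\in O_2\setminus\pr_2(S)$. By the claim, the plaque $V_1\times\{\Phi_2(y)\}$ lifts to an open set $\widetilde V_1\subset Y_1$ containing $O_1$. Thus $\Phi_1$ extends to an isomorphism $\widetilde V_1\to V_1$. Likewise, $\Phi_2$ extends to an isomorphism $\widetilde V_2\to V_2$. By the identity theorem, $\Phi$ is the product of these isomorphisms on $\widetilde V_1\times\widetilde V_2$; in particular, it is regular there.

So every point over $V$ lies in an open set that maps isomorphically onto $V$. Hence $V$ is evenly covered, and since $U$ is connected, $\Phi$ is a covering.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
First take $m=2$. We show that $S=\varnothing$, viewing $\Phi$ as a map to the given compactification $X$. Near a point of $S$, resolve the indeterminacy of $\Phi$ by a composition $\mu$ of blowups with smooth centres over $S$, and put $\widehat\Phi=\Phi\circ\mu$.

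We have $\widehat\Phi(\mu^{-1}S)\subset D$. Otherwise there would be an arc outside $S$ that tends to a point of $S$ and whose image converges in $U$. This contradicts path lifting for the covering $\Phi$.

A plurisubharmonic exhaustion of $U$ would therefore pull back to a plurisubharmonic function tending to $+\infty$ along $S$. This is impossible in codimension at least two. If instead $D$ contains no rational curve, then $\widehat\Phi$ is constant on the fibres of $\mu$, which are rationally chain connected. So $\Phi$ is holomorphic, and $S=\Phi^{-1}(D)$ is a hypersurface, which is again impossible.

For general $m$, every partial sum is a factor of $\widetilde U$ by the case just treated. Let $p_i:\widetilde U\to Y_i$ be the projection onto the factor of $\cF_i$. If $i\in J$, then a leaf in $\widetilde U$ of $\bigoplus_{j\in J}\cF_j$ is a closed submanifold saturated by $\cF_i$. So it is the product of $Y_i$ with a leaf of $\bigoplus_{j\in J\setminus\{i\}}\cF_j$. By induction, $(p_j)_{j\in J}$ maps it isomorphically onto $\prod_{j\in J}Y_j$.
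\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
We follow \cite[Section~2]{DPPT}. Let $\sigma_0$ be the given logarithmic form, and put $\theta=\pi^\sharp\sigma_0^\flat\in\operatorname{End}(\cT)$. Along $L$, this is a projection onto $\cT_L$. Its characteristic polynomial is constant on $X$, so its generalized eigenspaces for $1$ and $0$ give a splitting $\cT=\cF\oplus\cG$ with $\operatorname{rank}\cF=\dim L$. Since $\theta\pi^\sharp=\pi^\sharp\theta^\vee$, we have $\pi=\pi_\cF+\pi_\cG$ with $\pi_\cF\in\wedge^2\cF$ nondegenerate and $\pi_\cG\in\wedge^2\cG$. Comparing ranks, we see that $\pi_\cG$ vanishes along $L$.

The logarithmic form $\sigma=\pi_\cF^{-1}$ is closed, as is every global logarithmic form on a compact K\"ahler manifold~\cite{Del}. Its kernel $\cG$ is therefore involutive. Moreover $\pi^\sharp\sigma^\flat$ is idempotent. In this situation the theorem of Frejlich--M\u{a}rcu\c{t} \cite[Section~2.2]{DPPT} states that $\cF$ is involutive, and that $\pi_\cF$ and $\pi_\cG$ are Schouten commuting Poisson structures.

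Now apply Theorem~\ref{thm:main}. The pullbacks of $\sigma$, $\pi_\cF$ and $\pi_\cG$ extend across $S$. The form $\sigma$ is closed with kernel $\cT_{Y_2}$, so it comes from a symplectic form on $Y_1$. The equation $[\pi_\cF,\pi_\cG]=0$ then says that $\pi_\cG$ comes from $Y_2$. If $U$ is affine, then $S=\varnothing$ by the preceding proof.
\end{proof}

We end with three examples, which show that the statement of Theorem~\ref{thm:main} cannot be simplified.

\begin{example}\label{ex:sharp}
Let $Z_i\subsetneq X_i$ be nonempty closed submanifolds of compact connected K\"ahler manifolds. Let $X$ be the blowup of $X_1\times X_2$ along $Z_1\times Z_2$, with exceptional divisor $D$. Choose coordinates on the factors in which the centre is $\{z_1=\dots=z_k=0\}$. In the chart where $D=\{z_1=0\}$, the bundle $\cT$ has the frame $z_1\partial_{z_1},\dots,z_1\partial_{z_k},\partial_{z_{k+1}},\dots$. Hence the product splitting extends to $\cT$, and $S$ is the preimage of $Z_1\times Z_2$ in $\widetilde X_1\times\widetilde X_2$.

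The same computation applies to a linear splitting of an abelian surface blown up at a point. Here $\widetilde U$ is $\CC^2$ minus a lattice. In coordinates $(x,y)$ at the removed point, the $g$-areas of the discs $\{x=\eps,\ |y|<1\}$ tend to infinity as $\eps\to0$. Their areas for any K\"ahler form on $U$ stay bounded, by Stokes' theorem. So no K\"ahler metric is comparable to $g$.
\end{example}

\begin{example}
It is not enough for the splitting to be algebraic on $U$. Take the coordinate foliations on the affine surface $U=\CC^2\setminus\{x=y\}$. If the conclusion of Theorem~\ref{thm:main} held, then $x$ and $y$ would extend to surjective holomorphic functions $Y_1\to\CC$ and $Y_2\to\CC$. Their difference would vanish on a hypersurface, which cannot lie in $S$.
\end{example}

\begin{example}
The K\"ahler hypothesis is needed, even with the set $S$ allowed. Let $X=\Gamma\backslash\mathrm{SL}_2(\CC)$ be compact and $D=\varnothing$. Let $\cF$ and $\cG$ be the left-invariant foliations given by a Borel subgroup $B$ and the opposite unipotent subgroup $N$. The universal cover is Stein, so $S$ would have to be empty. Then every leaf of $\cF$ in $\mathrm{SL}_2(\CC)$ would meet every leaf of $\cG$. This is false, since $BN\neq\mathrm{SL}_2(\CC)$.
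\end{example}

\end{document}
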